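\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bA}{\mathbb{A}}
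\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\CRIS}{\mathrm{CRIS}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Ainf}{\mathbf{A}_{\mathrm{inf}}}
\newcommand{\Xbar}{X_{\overline{K}}}

\begin{document}

\title[The $C_{\st}$-conjecture with coefficients]
{The $C_{\st}$-conjecture with coefficients\\ via the de Rham comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $C_{\st}$-conjecture for proper semistable $p$-adic formal schemes and semistable local systems, which is a theorem of Du--Moon--Shimizu. We obtain a period map by evaluating crystalline cohomology classes on thickenings of perfectoid rings, and we deduce its bijectivity from Scholze's de Rham comparison theorem by counting dimensions. The proof does not use prismatic cohomology, $A_{\mathrm{inf}}$-cohomology, or Poincar\'e duality.
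\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $k$. Put $W\coloneqq W(k)$ and $K_0\coloneqq W[p^{-1}]$, let $C$ be the completion of an algebraic closure $\overline K$, and write $G_K\coloneqq\Gal(\overline K/K)$. For a proper $\calO_K$-scheme with semistable reduction, Fontaine and Jannsen predicted that the $p$-adic \'etale cohomology of the geometric generic fiber and the Hyodo--Kato cohomology of the special fiber become isomorphic over $B_\st$. This \emph{$C_\st$-conjecture} was settled by Tsuji \cite{Tsu}, and further proofs appear in \cite{Fal,Niz,AI,Bei,CN,CK}.

Du, Moon, and Shimizu extended the result to formal schemes and arbitrary semistable coefficients. Our purpose is to give a short proof of their theorem.

\begin{thm}[{\cite[Thm.~1.1 and \S~7.2]{DMS}}]\label{thm:main}
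Let $X$ be a proper semistable $p$-adic formal scheme over $\calO_K$ with special fiber $X_0$. Let $\bL$ be a semistable $\Z_p$-local system on $X_K$, let $\calE_\Q$ be an associated $F$-isocrystal, and let $\bfE$ be the resulting filtered vector bundle with connection on $X_K$. Fix any uniformizer $\pi$. There is a unique isomorphism
\[
\alpha_\st\colon R\Gamma(X_{C,\et},\bL)\otimes^L_{\Z_p}B_\st\xrightarrow{\ \cong\ }R\Gamma_\HK(X_0,\calE_\Q)\otimes^L_{K_0}B_\st
\]
in $D(B_\st)$ whose base change to $B_\dR$, followed by the Hyodo--Kato isomorphism $\rho_\pi$, is Scholze's filtered isomorphism
\[
R\Gamma(X_{C,\et},\bL)\otimes^L_{\Z_p}B_\dR\cong R\Gamma_\dR(X_K,\bfE)\otimes^L_KB_\dR.
\]
As a morphism in the derived category, $\alpha_\st$ commutes with $G_K$, with the Frobenius $\phi$, and with the monodromy operator $N$.
\end{thm}

Here $R\Gamma_\HK(X_0,\calE_\Q)$ is the rational log crystalline cohomology of $X_0$ over $W$, where $W$ has the log structure $1\mapsto0$. The statement presupposes the following facts, which we prove as well:
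\begin{itemize}
\item this complex is perfect over $K_0$, and $\phi$ is bijective on its cohomology;
\item it has a monodromy operator $N$ with $N\phi=p\phi N$;
\item there is an isomorphism $\rho_\pi\colon R\Gamma_\HK(X_0,\calE_\Q)\otimes^L_{K_0}K\cong R\Gamma_\dR(X_K,\bfE)$, and $\rho_{\pi'}=\rho_\pi\circ\exp(\log(\pi'/\pi)N)$ for a second uniformizer $\pi'$.
\end{itemize}

\medskip
\noindent\textbf{Earlier proofs.}
The proof in \cite{DMS} first converts $\bL$ into an analytic prismatic $F$-crystal by the main equivalence of \cite{DLMS}. It then combines Tian's prismatic-\'etale comparison \cite{Tia} with a prismatic-crystalline comparison, and it ends by checking compatibility with Scholze's isomorphism along the lines of Guo--Reinecke \cite[\S~10]{GR}. Diao, Duan, and Yao \cite{DDY} have given a second proof. It starts from the same equivalence and goes through logarithmic $A_{\mathrm{inf}}$-cohomology with coefficients in derived relative Breuil--Kisin--Fargues modules. Both papers report that Inoue and Koshikawa have announced a more general result. The older approach to coefficients, due to Faltings \cite{Fal} and Andreatta--Iovita \cite{AI} (see Tan--Tong \cite{TT} for good reduction over an unramified base), rests on computations of the local Galois cohomology of crystalline period rings. All of these methods yield local or integral information that ours does not.

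\medskip
\noindent\textbf{The dimension count.}
We make the compatibility with Scholze's isomorphism, which is the last step in \cite{DMS}, do the work of the comparison theorems that precede it there. Fix a degree, and let $V$ and $D$ be the rational \'etale and the Hyodo--Kato cohomology groups. Suppose that we have any map
\[
\gamma\colon D\rightarrow V\otimes_{\Q_p}B_\st
\]
that commutes with $\phi$ and $N$, and that agrees in $V\otimes B_\dR$ with $\rho_\pi$ followed by Scholze's isomorphism. Then $\gamma$ is injective, its image is fixed by $G_K$, and $\dim D=\dim V$. Fontaine's regularity theorem for $B_\st$ now forces $\gamma$ to extend to an isomorphism $D\otimes B_\st\cong V\otimes B_\st$. So we only have to write down a map. We need no local comparison isomorphism over $B_\cris$, and the Galois equivariance comes for free.

\medskip
\noindent\textbf{The period map.}
Dwork's trick lifts $D$, compatibly with $\phi$, to the crystalline cohomology over the Breuil ring $S$. A class over $S$ can be evaluated on the rings $\A_\cris(U)$ for affinoid perfectoid $U$, and this gives $\beta\colon D\to V\otimes B_\cris$. We set
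\[
\gamma(x)\coloneqq\sum_{n\ge0}\frac{(-\ell)^n}{n!}\,\beta(N^nx),\qquad \ell\coloneqq\log([\pi^\flat]/\pi).
\]
This formula visibly commutes with $\phi$ and $N$. Over $B_\dR$ it is Taylor's formula for parallel transport from $[\pi^\flat]$ to $\pi$, which explains why $\gamma$ matches the de Rham comparison.

The external inputs are Kato's foundations of log crystalline cohomology \cite{Kat}, Scholze's de Rham comparison theorem and the primitive comparison theorem behind it \cite{Sch}, basic properties of the sheaf $\bA_\cris$ \cite[\S~2.1]{TT}, and the regularity of $B_\st$ \cite{Fon}. We quote \cite{LZ} to obtain the filtration on $\bfE$ that occurs in the statement. From \cite{DMS,DLMS} we take only the definitions and descriptions of the objects in Theorem~\ref{thm:main}.

The individual tools are known. Our Hyodo--Kato theory adapts the arguments of Berthelot--Ogus \cite{BO}, Hyodo--Kato \cite{HK}, and Beilinson \cite[\S~1]{Bei}; see Shiho \cite[\S~1]{Shi} for finiteness and base change with isocrystal coefficients. We carry it out over a closed disc, where the base ring is noetherian and the crystal need not be locally free. Period maps by evaluation go back to \cite{Fal,AI}, and the twist by $\exp(\ell N)$ to \cite{HK,Kat2}.

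\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:cris} treats crystalline cohomology over a few explicit bases, and Section~\ref{sec:HK} deduces the Hyodo--Kato theory and the Taylor formula. Section~\ref{sec:period} constructs the period maps. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Cst}.

\medskip
\noindent\textbf{Notation and conventions.}
Put $e\coloneqq[K:K_0]$, and fix a compatible system $\pi^\flat\in\calO_C^\flat$ of $p$-power roots of $\pi$. Then $B_\st=B_\cris[\ell]\subset B_\dR$ is a polynomial ring over $B_\cris$, with $\phi(\ell)=p\ell$ and $N=-d/d\ell$. Dividing our operators $N$ on both $B_\st$ and $R\Gamma_\HK$ by $e$ gives the normalization of \cite{DMS}. This has no effect on Theorem~\ref{thm:main}.

Throughout, $X$ is as in Theorem~\ref{thm:main}, with its divisorial log structure $M_X$, and $X_1\coloneqq X\otimes\Z/p$. Log structures are omitted from the notation. An \'etale map $\Spf R\to X$ is \emph{framed} if we are given a $p$-completely \'etale map
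\[
R^0\coloneqq\calO_K\langle T_1,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_1\cdots T_m-\pi)\rightarrow R.
\]
Framed objects form a basis of $X_\et$. On such an object the $T_j$ give a chart of $M_X$, and $d\log T_2,\dots,d\log T_d$ is a basis of the sheaf $\omega^1$ of log differentials over $\calO_K$.

\section{Crystalline cohomology over varying bases}\label{sec:cris}

\subsection{Isocrystals and bases}
A \emph{thickening} will mean a $p$-complete $p$-torsion free ring $B$ with a PD-ideal $J_B\ni p$, a morphism $\Spec B/J_B\to X_1$, and an integral log structure on $\Spf B$ that lifts the pullback of $M_X$. Each $B/p^n$ is an object of the big log crystalline site $(X_1/\Z_p)_\CRIS$. For a sheaf $\calF$ we put $\calF(B)\coloneqq\varprojlim_n\calF(B/p^n)$.

As in \cite[App.~B]{DLMS}, the $F$-isocrystal $\calE_\Q$ is represented by a quasi-coherent crystal $\calE$ of finite type on this site, with an isomorphism $F^*\calE\cong\calE$ in the isogeny category, such that $\calE_\Q(B)\coloneqq\calE(B)[p^{-1}]$ is finite projective over $B[p^{-1}]$ for all $B$. For a morphism $B\to B'$ of thickenings we have
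\begin{equation}\label{eq:crystal}
\calE_\Q(B)\otimes_BB'\cong\calE_\Q(B').
\end{equation}
No completion is needed here, because multiplication by some power of $p$ on $\calE(B)$ factors through a finite free module.

\begin{defn}\label{def:base}
A \emph{base} is a triple $A=(A,J,a)$, where $A$ is a $p$-complete $p$-torsion free $W$-algebra, $J\ni p$ is a PD-ideal, and $a\in A$ satisfies $a^e\in J$. We give $A$ the log structure $\N\to A$, $1\mapsto a$. The $k$-algebra map $\calO_K/p\to A/J$, $\pi\mapsto a$, defines $X_A\coloneqq X_1\otimes_{\calO_K/p}A/J$, and we set
\[
R\Gamma(A)\coloneqq R\Gamma((X_A/A)_\CRIS,\calE)[p^{-1}],\qquad H^i(A)\coloneqq H^i(R\Gamma(A)).
\]
A \emph{morphism} (resp.\ \emph{Frobenius morphism}) $(A,J,a)\to(A',J',a')$ is a $W$-linear (resp.\ $\phi$-semilinear) ring map $f$ with $f(J)\subset J'$, together with an element $c\in1+J'$ such that $f(a)=ca'$ (resp.\ $f(a)=ca'^p$). We take $c=1$ unless we say otherwise.
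\end{defn}

Both kinds of morphism induce an $f$-semilinear map $f_*\colon R\Gamma(A)\to R\Gamma(A')$, compatibly with composition. For a Frobenius morphism one uses the absolute Frobenius of $X_1$ and the isogeny $F^*\calE\cong\calE$.

\begin{eg}\label{eg:bases}
We need five bases. Four of them are noetherian and have $J=(p)$:
\begin{gather*}
W\ \ (a=0),\qquad \calO_K\ \ (a=\pi),\qquad P\coloneqq\calO_K\langle z\rangle\ \ (a=\pi),\\
\Lambda\coloneqq W\langle u,v\rangle/(u^e-pv)\ \ (a=u).
\end{gather*}
The fifth is the Breuil ring $S\coloneqq W[u,u^{en}/n!:n\ge1]^\wedge_p$, with $a=u$ and $J=\Ker(S\to\calO_K/p)$. By definition, $R\Gamma(W)=R\Gamma_\HK(X_0,\calE_\Q)$. We use the following maps.
\begin{enumerate}
\item The \emph{specializations} $\Lambda\to W$, $\Lambda\to\calO_K$, and $P\to\calO_K$ are given by $u\mapsto0$, $u\mapsto\pi$, and $z\mapsto0$.
\item The morphism $\kappa\colon S\to\Lambda$ is given by $u\mapsto u$, and the Frobenius morphism $\psi\colon\Lambda\to S$ by $u\mapsto u^p$. They exist because $u^{en}/n!=p^nv^n/n!\in p\Lambda$ and $u^{ep}/p\in S$. The Frobenius $\phi$ is $\psi\kappa$ on $S$ and $\kappa\psi$ on $\Lambda$.
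\item The morphism $\iota\colon\calO_K\to P$ is the inclusion. The morphism $\sigma\colon\Lambda\to P$ is given by $u\mapsto\pi(1+pz)$ and $c=1+pz$.
\end{enumerate}
The rings $\Lambda[p^{-1}]$ and $P[p^{-1}]$ are the affinoid algebras of the discs $|u|\le|\pi|$ over $K_0$ and $|z|\le1$ over $K$. They are principal ideal domains whose maximal ideals are generated by irreducible polynomials.
\end{eg}

Let $A$ be a base and let $\Spf R\to X$ be framed. Define $R^0_A$ like $R^0$, with $(A,a)$ in place of $(\calO_K,\pi)$. Let $R_A$ be the $p$-completely \'etale $R^0_A$-algebra that lifts $R\otimes_{\calO_K}A/J$. It is $p$-completely flat and log smooth over $A$. Write $\pr$ for the projection from $(X_A/A)_\CRIS$ to $X_\et$. By \cite[Thm.~6.2, 6.4]{Kat}, a crystal amounts to a module with quasi-nilpotent integrable log connection on a log smooth lift, and its cohomology is computed by the de Rham complex. In the limit over the $A/p^n$, this gives
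\begin{equation}\label{eq:local}
R\Gamma(\Spf R,R\pr_*\calE)\cong\Kos(\calE(R_A);\nabla_2,\dots,\nabla_d),
\end{equation}
the Koszul complex of the operators dual to the $d\log T_j$. The map $f_*$ is induced by $T_1\mapsto cT_1$ and $T_j\mapsto T_j$ for a morphism, and by $T_1\mapsto cT_1^p$ and $T_j\mapsto T_j^p$ for a Frobenius morphism ($j\ge2$).

Since $X$ is quasi-compact and separated, $R\Gamma(X_\et,-)$ commutes with inverting $p$ on $D^+(X_\et)$. So a map in $D^+(X_\et)$ that is a rational isomorphism on derived sections over all framed objects is also one over $X$. We use this without further comment.

For $A=\calO_K$, the formal scheme $X$ is a global lift. Thus $\calE$ gives a coherent $\calO_X$-module $\calE_X$ with log connection, whose generic fiber is $\bfE$, and
\begin{equation}\label{eq:dR}
R\pr_*\calE\cong\calE_X\otimes\omega^\bullet,\qquad R\Gamma(\calO_K)\cong R\Gamma_\dR(X_K,\bfE).
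\end{equation}

\subsection{Finiteness, specialization, and Frobenius}

\begin{prop}\label{prop:finite}\hfill
\begin{enumerate}
\item If $A$ is noetherian and $J=(p)$, then $\bigoplus_iH^i(A)$ is a finite $A[p^{-1}]$-module.
\item For each specialization $A\to A'$ in Example~\ref{eg:bases}, the natural map $R\Gamma(A)\otimes^L_{A[p^{-1}]}A'[p^{-1}]\to R\Gamma(A')$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The rings $R_A$ are noetherian. The maximal $p$-torsion free quotient of $\calE(R_A)$ inherits a connection, and so defines a quotient crystal locally on $X_A$. These quotients commute with \'etale localization. They do not depend on the framing, because any two log smooth lifts of an affine are isomorphic. Hence they glue to a crystal $\calE'$ on $X_A/A$.

Let $M\coloneqq R\Gamma((X_A/A)_\CRIS,\calE')$, which is derived $p$-complete. By \eqref{eq:local} we have $M[p^{-1}]=R\Gamma(A)$, and $M\otimes^L_{\Z_p}\F_p$ is the log de Rham cohomology of a coherent module with connection on the proper $A/p$-scheme $X_A$. Therefore $H^i(M)/p$ is finite over $A$, and is zero for almost all $i$. The derived Nakayama lemma \cite[0G1U]{Sta} gives the same for $H^i(M)$.

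(2) We have $A'[p^{-1}]=A[p^{-1}]/(q)$ for a nonzerodivisor $q$, so the derived tensor product commutes with cohomology and we can use \eqref{eq:local}. The module $\calE_\Q(R_A)$ is flat over $A$, and $R_{A'}=R_A\otimes_AA'$. The claim follows from \eqref{eq:crystal}.
\end{proof}

\begin{prop}[{cf.~\cite[Prop.~2.24]{HK}}]\label{prop:frob}
The Frobenius $\phi$ is bijective on $H^i(W)$.
\end{prop}

\begin{proof}
It suffices to show that the pullback $R\pr_*\calE\to R\pr_*F^*\calE$ is a rational isomorphism over each framed $\Spf R$. The ring $R_W^0$ has a topological basis consisting of the monomials $T^n$ with $n\in\N^m\times\Z^{d-m}$ and $\min(n_1,\dots,n_m)=0$. The derivation $\partial_j$ dual to $d\log T_j$ multiplies $T^n$ by $n_j-n_1$ if $2\le j\le m$, and by $n_j$ if $j>m$. Grouping the monomials by these eigenvalues modulo $p$ gives a decomposition of $\phi(R^0_W)$-modules
\[
R^0_W=\bigoplus_{w=(w_2,\dots,w_d)\in\F_p^{d-1}}Q_w.
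\]
Since one of $n_1,\dots,n_m$ is zero, we have $Q_0=\phi(R^0_W)$.

Put $M\coloneqq\calE(R_W)$. As $R_W$ is $p$-completely \'etale over $R_W^0$, we get
\[
(F^*\calE)(R_W)=M\otimes_{R^0_W,\phi}R_W^0=\bigoplus_wM\otimes_{R_W^0,\phi}Q_w,
\]
with the operators $p\nabla_j\otimes1+1\otimes\partial_j$. Each summand is $p$-complete, and the $j$-th operator acts on it as $w_j$ modulo $p$. For $w\neq0$ one of the operators is therefore bijective, and the Koszul complex is acyclic. For $w=0$ the complex is $\Kos(M;p\nabla_2,\dots,p\nabla_d)$. The pullback maps $\Kos(M;\nabla_2,\dots,\nabla_d)$ to this summand by $p^r$ in degree $r$, which is an isomorphism after inverting $p$.
\end{proof}

\subsection{The Gauss--Manin connection}

\begin{construction}\label{const:GM}
Let $(A,J,a)$ be a base in which $a$ is a nonzerodivisor, and let $\delta$ be a $W$-linear derivation of $A$ with $\delta(a)\in aA$. Consider the base $(A[\varepsilon],J+\varepsilon A,a)$, where $\varepsilon^2=0$. By \eqref{eq:local}, the inclusion of $A$ gives $H^i(A[\varepsilon])=H^i(A)\oplus\varepsilon H^i(A)$. The map $1+\varepsilon\delta$, with $c=1+\varepsilon\delta(a)/a$, is a second morphism $A\to A[\varepsilon]$. Define an operator $\nabla$ on $H^i(A)$ by
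\[
(1+\varepsilon\delta)_*x=x+\varepsilon\nabla x.
\]
It satisfies the Leibniz rule with respect to $\delta$.

Let $(A',\delta')$ be another such pair. If $f\colon A\to A'$ is a morphism or a Frobenius morphism with $\delta'f=b\,f\delta$ for some $b\in A'$, then
\begin{equation}\label{eq:chain}
\nabla' f_*=b\,f_*\nabla.
\end{equation}
Indeed, extend $f$ by $\varepsilon\mapsto b\varepsilon$. Then $f\circ(1+\varepsilon\delta)=(1+\varepsilon\delta')\circ f$ on rings, and hence on log structures because $a'$ is a nonzerodivisor.

We use $\delta=u\,d/du$ on $\Lambda$, $\delta=(1+pz)\,d/dz$ on $P$, and $\delta=0$ on $\calO_K$. Then \eqref{eq:chain} gives
\begin{equation}\label{eq:relations}
\nabla\phi=p\phi\nabla\ \text{ on }H^i(\Lambda),\qquad\nabla\sigma_*=p\,\sigma_*\nabla,\qquad\nabla\iota_*=0.
\end{equation}
\end{construction}

\begin{lem}\label{lem:torsion}
A finite $P[p^{-1}]$-module with connection is free. The torsion submodule of a finite $\Lambda[p^{-1}]$-module with connection is killed by a power of $u$.
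\end{lem}

\begin{proof}
Let $q$ be an irreducible polynomial generating a maximal ideal, other than $(u)$ in the second case. Then $\delta(q)$ is a unit modulo $q$. The $q$-power torsion submodule $T$ is stable under $\nabla$. If $q^nT=0$ with $n\ge1$, then $0=\nabla(q^nx)=nq^{n-1}\delta(q)x$ for all $x\in T$, so $q^{n-1}T=0$. Hence $T=0$.
\end{proof}

\section{The Hyodo--Kato complex}\label{sec:HK}

Fix $i$, and write $H\coloneqq H^i(\Lambda)$ and $D\coloneqq H^i(W)$.

\begin{prop}\label{prop:free}
The $\Lambda[p^{-1}]$-module $H$ is finite free. The specializations identify its fibers at $u=0$ and $u=\pi$ with $D$ and $H^i_\dR(X_K,\bfE)$, respectively.
\end{prop}

\begin{proof}
Let $I\coloneqq u\Lambda[p^{-1}]$. Tensoring $R\Gamma(\Lambda)$ with $I\to\Lambda[p^{-1}]\to K_0$ and using Proposition~\ref{prop:finite}(2), we get a $\phi$-equivariant exact sequence
\[
H^{i-1}(W)\rightarrow H\otimes I\rightarrow H.
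\]
By Proposition~\ref{prop:frob}, $\phi$ is surjective on the kernel $H[u]\otimes I$ of the second map. On the other hand, for $y\in H[u]$ we have
\[
\phi^n(y\otimes u)=u^{p^n-1}\phi^n(y)\otimes u.
\]
The element $\phi^n(y)$ is $u$-power torsion, and a single power of $u$ kills all such elements because $H$ is finite. So $\phi$ is also nilpotent on $H[u]\otimes I$, and $H[u]=0$. Lemma~\ref{lem:torsion} now shows that $H$ is free. This holds in every degree, so the second assertion follows from Proposition~\ref{prop:finite}(2) and \eqref{eq:dR}.
\end{proof}

Let $N$ be the endomorphism of $D=H/uH$ induced by $\nabla$. By \eqref{eq:relations} we have $N\phi=p\phi N$. Since $\phi$ is bijective, $N$ is nilpotent.

\begin{prop}\label{prop:dwork}
The map $H\to D$ has a unique $\phi$-equivariant $K_0$-linear section $s$. It satisfies $\nabla s=sN$ and induces an isomorphism $D\otimes_{K_0}\Lambda[p^{-1}]\cong H$.
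\end{prop}

\begin{proof}
This is Dwork's trick. Choose lattices $D^0\subset D$ and $H^0\subset H$ that are free over $W$ and $\Lambda$. Given a $K_0$-linear map $h\colon D\to uH$, choose $r$ with $\phi^{-1}D^0\subset p^{-r}D^0$, $\phi H^0\subset p^{-r}H^0$, and $hD^0\subset p^{-r}uH^0$. Since $u^e\in p\Lambda$, we have
\[
\phi^nh\phi^{-n}(D^0)\subset p^{-(2n+1)r}u^{p^n}H^0\subset p^{\lfloor p^n/e\rfloor-(2n+1)r}H^0.
\]
Thus $p^{jn}\phi^nh\phi^{-n}\to0$ for every $j\in\Z$. In particular,
\begin{equation}\label{eq:rigid}
h\phi=p^j\phi h\quad\text{implies}\quad h=0.
\end{equation}
Let $s_0$ be any $K_0$-linear section, and take $h=\phi s_0\phi^{-1}-s_0$. We see that $\phi^ns_0\phi^{-n}$ converges, and the limit $s$ is an equivariant section. Its uniqueness is \eqref{eq:rigid} with $j=0$. The identity $\nabla s=sN$ is \eqref{eq:rigid} for $h=\nabla s-sN$ and $j=1$.

It follows that the cokernel $M$ of $D\otimes\Lambda[p^{-1}]\to H$ carries a connection. Since $M=uM$, it is torsion, and then Lemma~\ref{lem:torsion} gives $M=0$. A surjection between free modules of the same finite rank is bijective.
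\end{proof}

\begin{defn}
The \emph{Hyodo--Kato isomorphism}
\[
\rho_\pi\colon D\otimes_{K_0}K\xrightarrow{\ \cong\ }H^i(\calO_K)=H^i_\dR(X_K,\bfE)
\]
is the fiber at $u=\pi$ of the isomorphism in Proposition~\ref{prop:dwork}. A morphism in the derived category of a field is the same as a graded map on cohomology, so $N$ and $\rho_\pi$ are thereby defined on the complex $R\Gamma_\HK(X_0,\calE_\Q)$.
\end{defn}

\begin{rem}\label{rem:same}
These agree with the structures on the Hyodo--Kato complex in \cite[\S\S~6.7--6.8]{DMS}. There, $eN$ is the residue of the Gauss--Manin connection on $H^i(S)$ for $u\,d/du$, and $\rho_\pi$ is obtained by setting $u=\pi$ in a $\phi$-equivariant section of $H^i(S)\to D$. The map $\kappa_*\colon H^i(S)\to H$ respects the connections by \eqref{eq:chain}, and it carries any such section to $s$ by uniqueness.
\end{rem}

The following Taylor formula will link the crystalline and de Rham period maps. We write $\ell$ also for the element $\log(1+pz)$ of $P$.

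\begin{prop}\label{prop:taylor}
For $x\in D$, the following equality holds in $H^i(P)$:
\[
\sum_{n\ge0}\frac{(-\ell)^n}{n!}\,\sigma_*s(N^nx)=\iota_*\rho_\pi(x).
\]
\end{prop}

\begin{proof}
Let $y$ be the difference of the two sides. From $\delta(\ell)=p$, $\nabla s=sN$, and \eqref{eq:relations}, we get $\nabla y=0$. Both sides specialize to $\rho_\pi(x)$ at $z=0$, so $y\in zH^i(P)$ by Proposition~\ref{prop:finite}(2). The module $H^i(P)$ is finite free by Proposition~\ref{prop:finite}(1) and Lemma~\ref{lem:torsion}. If $y\ne0$, write $y=z^ny'$ with $n\ge1$ and $y'\notin zH^i(P)$. Then $\nabla y=0$ gives $n(1+pz)y'=-z\nabla y'$, a contradiction.
\end{proof}

We finish with the dependence on $\pi$, which is not used later.

\begin{prop}
For another uniformizer $\pi'$, the operator $N$ is unchanged, and $\rho_{\pi'}=\rho_\pi\circ\exp(\log(\pi'/\pi)N)$.
\end{prop}

\begin{proof}
Write $\pi'=w(\pi)\pi$, where $w\in W[u]$ and $w(0)$ is a Teichm\"uller unit. As usual, $w(0)$ identifies the two log structures on $W$, and $\log w(0)=0$. Mark the objects built from $\pi'$ with a prime. The substitution $u'=wu$ is a morphism $g\colon\Lambda'\to\Lambda$ of log PD-thickenings over $\calO_K/p$ that respects both specializations. The proof of \eqref{eq:chain} gives $\nabla g_*=(1+\delta(w)/w)\,g_*\nabla'$. Hence $N'=N$, and $s''\coloneqq\sum_n\frac{(-\log w)^n}{n!}g_*s'N^n$ is a section of $H\to D$ with $\nabla s''=s''N$.

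Suppose that $s''-s$ has image in $u^nH$ with $n\ge1$. The induced map $h\colon D\to u^nH/u^{n+1}H\cong D$ satisfies $nh=hN-Nh$, so $h=0$ because $N$ is nilpotent. By induction $s''=s$. Now set $u=\pi$.
\end{proof}

\section{Period maps}\label{sec:period}

\subsection{Semistable local systems}
We use the pro-\'etale site and the de Rham period sheaves of \cite{Sch} (with its corrigendum), and the sheaves $\bA_\cris$ and $\bB_\cris=\bA_\cris[t^{-1}]$ of \cite{TT}. As in those papers, $\Xbar$ is regarded as an object of $X_{K,\proet}$. It is quasi-compact and quasi-separated, and $R\Gamma(\Xbar,\bL)=R\Gamma(X_{C,\et},\bL)$.

For an affinoid perfectoid $U\in X_{K,\proet}$, put $R_U\coloneqq\widehat\calO^+(U)$ and $\Ainf(U)\coloneqq W(R_U^\flat)$. Call $U$ \emph{small} if
\begin{itemize}
\item $R_U$ contains all $p$-power roots of unity, and $U$ lies over a toric tower as in \cite[Prop.~6.10]{Sch};
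\item $U$ lies over the generic fiber of a framed $\Spf R\to X$ whose coordinates $T_j$ have compatible $p$-power roots $T_j^\flat\in R_U^\flat$.
\end{itemize}
Small objects form a basis of the site. By the first condition and \emph{loc.\ cit.}, $\OB^+_\dR(U)$ is a power series ring over $\bB^+_\dR(U)$. In particular, it is the inverse limit of the Banach algebras $\OB^+_\dR(U)/\Fil^n$. The second condition gives a map $\Spf R_U\to X$, which is independent of $R$ since fiber products of affines over $X$ are affine.

The ring $\Ainf(U)$ has a canonical log structure lifting the pullback of $M_X$ to $\Spf R_U$ \cite[Const.~3.37]{DLMS}. It is generated by the pairs $(m,y)$, where $m$ is a local section of this pullback and $y$ is a compatible system of $p$-power roots of the function underlying $m$. Such a pair lifts $m$ and has underlying function $[y]$, and Frobenius raises it to the $p$-th power. The pairs $(T_j,T_j^\flat)$ form a chart. With the induced log structure, the $p$-completed PD-envelope $\A_\cris(U)$ of $\theta\colon\Ainf(U)\to R_U$ is a thickening of $R_U/p$.

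For $?\in\{\cris,\dR\}$, let $\calE(\bB_?)$ be the sheaf whose value on a small $U$ is $\calE_\Q(\A_\cris(U))\otimes_{\A_\cris(U)}\bB_?(U)$. That $\bL$ is semistable and associated to $\calE_\Q$ means \cite[Def.~3.39]{DLMS} that there is a $\phi$-equivariant isomorphism of $\bB_\cris$-modules on $X_{K,\proet}$
\begin{equation}\label{eq:assoc}
\calE(\bB_\cris)\cong\bL\otimes_{\Z_p}\bB_\cris.
\end{equation}
We fix one. It induces $\calE(\bB_\dR)\cong\bL\otimes_{\Z_p}\bB_\dR$.

The next statement is the analogue of the primitive comparison theorem of \cite{TT}, and its proof follows \cite[Thm.~5.7]{BMS}.

\begin{prop}\label{prop:primitive}
The natural map $R\Gamma(\Xbar,\bL)\otimes^L_{\Z_p}B_\cris\to R\Gamma(\Xbar,\bL\otimes\bB_\cris)$ is an isomorphism.
\end{prop}

\begin{proof}
By \cite[Thm.~5.1]{Sch}, the complex $R\Gamma(\Xbar,\bL)$ is perfect, and
\[
H^i(\Xbar,\bL/p)\otimes\calO_C/p\rightarrow H^i(\Xbar,\bL\otimes\calO^+/p)
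\]
is an almost isomorphism. Let $Q$ be the cone of
\[
R\Gamma(\Xbar,\bL)\otimes^L_{\Z_p}A_\cris\rightarrow R\varprojlim_nR\Gamma(\Xbar,\bL\otimes\bA_\cris/p^n).
\]
It is derived $p$-complete. The sheaf $\bA_\cris$ is $p$-torsion free. Over $\Xbar$, the sheaf $\bA_\cris/p$ is free over $\calO^{\flat+}/(p^\flat)^p$, on a basis of $A_\cris/p$ over $\calO_C^\flat/(p^\flat)^p$ \cite[Cor.~2.3 and proof of Lem.~2.7]{TT}. Since $\calO^{\flat+}/(p^\flat)^p$ is an iterated extension of copies of $\calO^+/p$, the maximal ideal $\mathfrak m^\flat\subset\calO_C^\flat$ kills the cohomology of $Q\otimes^L\F_p$.

The kernel $\mathfrak n$ of $A_{\mathrm{inf}}\to W(\overline k)$ reduces modulo $p$ to the flat ideal $\mathfrak m^\flat$, so $\mathfrak n\otimes^L_{A_{\mathrm{inf}}}Q$ vanishes modulo $p$. Hence $Q$ is the derived $p$-completion of $W(\overline k)\otimes^L_{A_{\mathrm{inf}}}Q$, and its cohomology is killed by $\mu\coloneqq[\epsilon]-1\in\mathfrak n$.

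Finally, $\mu^2$ kills $R^j\varprojlim_n\bA_\cris/p^n$ for $j>0$ \cite[Cor.~2.8(1)]{TT}. So $\bL\otimes\bA_\cris\to R\varprojlim_n\bL\otimes\bA_\cris/p^n$ becomes an isomorphism after inverting $\mu$. We conclude because $\mu$ divides $t=\log[\epsilon]$ and $R\Gamma(\Xbar,-)$ commutes with inverting $t$.
\end{proof}

\subsection{Evaluation of cohomology classes}
The ring $\A_\cris(U)$ need not be an $\calO_K$-algebra, so we enlarge it.

\begin{construction}\label{const:AK}
Let $U$ be small, and let $I_U$ be the kernel of $\Ainf(U)\otimes_W\calO_K\to R_U$. It is generated by $[\varpi]-\pi$ for any compatible system $\varpi$ of $p$-power roots of $\pi$ in $R_U$, for example $\varpi=T_1^\flat\cdots T_m^\flat$. Put
\[
\A_K(U)\coloneqq(\Ainf(U)\otimes_W\calO_K)[I_U/p\pi]^\wedge_p,\qquad z_\varpi\coloneqq\frac{[\varpi]-\pi}{p\pi}\in\A_K(U).
\]
Since $I_U\subset p\A_K(U)$, there are natural maps $R_U/p\to\A_K(U)/p$ and $\A_\cris(U)\to\A_K(U)$. With the PD-ideal $(p)$ and the induced log structure, $\A_K(U)$ is a thickening. The section $(1+pz_\varpi)^{-1}(\pi,\varpi)$ of its log structure has underlying function $\pi$ and does not depend on $\varpi$. It makes $\A_K(U)$ a thickening over the base $\calO_K$, functorially in $U$.

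The element $z_\varpi$ is nilpotent in $\bB^+_\dR(U)/\Fil^n$, so the uncompleted ring has bounded image there. We therefore obtain a natural map $\A_K(U)\to\bB_\dR^+(U)$, which extends the usual one on $\A_\cris(U)$.
\end{construction}

If $U$ lies over $\Xbar$, we can take $\varpi=\pi^\flat$. Then $u\mapsto[\pi^\flat]$ and the section $(\pi,\pi^\flat)$ make $\A_\cris(U)$ a thickening over $S$, compatibly with $\phi$. Likewise, $z\mapsto z_{\pi^\flat}$ makes $\A_K(U)$ a thickening over $P$. The map $\A_\cris(U)\to\A_K(U)$ lies over $\sigma\kappa\colon S\to P$. The resulting map $P\to B^+_\dR$ sends $\log(1+pz)$ to $\log([\pi^\flat]/\pi)$, so our two uses of $\ell$ agree.

\begin{construction}\label{const:per}
Let $(A,B)$ be one of the pairs $(S,\A_\cris)$, $(P,\A_K)$, and $(\calO_K,\A_K)$. Let $\nu$ be the projection from $X_{K,\proet}/\Xbar$ to $X_\et$. For a sheaf $\calF$ of $A$-modules on $(X_A/A)_\CRIS$, let $\lambda\calF$ be the sheaf on $X_{K,\proet}/\Xbar$ associated to $U\mapsto\calF(B(U))$. The functor $\lambda$ is left exact.

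If $U$ lies over the generic fiber of an affine $Y\in X_\et$, then $B(U)$ is a thickening over $Y$, and a section of $\pr_*\calF$ on $Y$ can be evaluated on it. This gives a natural map $\nu^{-1}\pr_*\calF\to\lambda\calF$. On injective resolutions it gives $\nu^{-1}R\pr_*\calF\to R\lambda\calF$.

The sheaf $R^j\lambda\calF$ is associated to $U\mapsto H^j(R\varprojlim_nR\Gamma(\Spec B(U)/p^n,\calF))$. This vanishes for $j>0$ when $\calF$ is a quasi-coherent crystal, since the schemes are affine and the transition maps on sections are surjective. For every bounded complex $\calF$ of such crystals we thus have a natural map
\begin{equation}\label{eq:ev}
\nu^{-1}R\pr_*\calF\rightarrow\lambda\calF.
\end{equation}
By \eqref{eq:crystal}, $\lambda\calE$ maps to $\calE(\bB_\cris)$ in the first case and to $\calE(\bB_\dR)$ in the other two. Taking cohomology, we obtain $A$-linear \emph{period maps} $\per_A$ as in the following diagram:
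\begin{equation}\label{eq:per}
\vcenter{\xymatrix{
H^i(S)\ar[r]^-{\sigma_*\kappa_*}\ar[d]_{\per_S}&H^i(P)\ar[d]_{\per_P}&H^i(\calO_K)\ar[l]_-{\iota_*}\ar[dl]^{\per_{\calO_K}}\\
H^i(\Xbar,\calE(\bB_\cris))\ar[r]&H^i(\Xbar,\calE(\bB_\dR)).
}}
\end{equation}
Evaluation of sections is compatible with morphisms of thickenings, for all sheaves $\calF$ and hence for the derived functors. Applied to $\A_\cris(U)\to\A_K(U)$ over $\sigma\kappa$, and to the identity of $\A_K(U)$ over $\iota$, this shows that \eqref{eq:per} commutes. Applied to the Frobenius of $\A_\cris(U)$, which lies over those of $S$ and $X_1$, it shows that $\per_S$ commutes with $\phi$.
\end{construction}

\subsection{The de Rham period map}
We recall the de Rham comparison theorem \cite[Thm.~7.11, 8.4]{Sch}. Suppose that $\bL$ is de Rham with associated filtered connection $\bfE$. Then there are maps of complexes
\begin{equation}\label{eq:scholze}
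\bL\otimes\bB_\dR\longrightarrow\bfE\otimes\OB_\dR\otimes\Omega^\bullet\longleftarrow\bfE\otimes\Omega^\bullet
\end{equation}
on $X_{K,\proet}$, and the first is a quasi-isomorphism by the Poincar\'e lemma. The theorem asserts that the resulting maps
\begin{equation}\label{eq:cdR}
H^i_\dR(X_K,\bfE)\otimes_KB_\dR\longrightarrow H^i(\Xbar,\bL\otimes\bB_\dR)\longleftarrow H^i(\Xbar,\bL)\otimes_{\Z_p}B_\dR
\end{equation}
are $G_K$-equivariant filtered isomorphisms.

\begin{prop}\label{prop:dR}\hfill
\begin{enumerate}
\item \textup{(cf.~\cite[Prop.~3.45]{DLMS})} The local system $\bL$ is de Rham, and \eqref{eq:assoc} identifies $D_\dR(\bL)$ with $\bfE$. This defines the filtration on $\bfE$.
\item The map $\per_{\calO_K}$ is the restriction to $H^i_\dR(X_K,\bfE)$ of the first map in \eqref{eq:cdR}.
\end{enumerate}
\end{prop}

\begin{proof}
We map the Poincar\'e lemma that defines \eqref{eq:dR} to the one in \eqref{eq:scholze}. For a thickening $B$ over $\calO_K$, let $B'$ be the $p$-completed log PD-envelope of $\Spec B/J_B$ in $\Spf B\times_{\calO_K}X$. The linearized de Rham complex $\calL^\bullet$ is a resolution of $\calE$ by quasi-coherent crystals on $(X_1/\calO_K)_\CRIS$, with $\calL^\bullet(B)=\calE(B')\otimes\omega^\bullet$. The isomorphism \eqref{eq:dR} is the composite
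\begin{equation}\label{eq:lin}
\calE_X\otimes\omega^\bullet\rightarrow\pr_*\calL^\bullet\rightarrow R\pr_*\calL^\bullet\xleftarrow{\ \cong\ }R\pr_*\calE,
\end{equation}
where the first map is the pullback along $\Spf B'\to X$ (see \cite[Thm.~6.4]{Kat} and its proof).

Now let $B=\A_K(U)$, where $U\in X_{K,\proet}$ is small, and choose $R$ and the $T_j^\flat$. By \cite[Prop.~6.5]{Kat}, $B'$ is the $p$-completed PD-polynomial algebra over $B$ in variables $\tau_2,\dots,\tau_d$, with $T_j=[T_j^\flat](1+\tau_j)$. Define a $B$-algebra map
\[
h\colon B'\rightarrow\OB_\dR^+(U),\qquad\tau_j^{[n]}\mapsto\frac{(T_j/[T_j^\flat]-1)^n}{n!}\in\Fil^n.
\]
It is well defined and continuous modulo each $\Fil^n$. It commutes with the connections, as $d\tau_j=(1+\tau_j)\,d\log T_j$ on both sides.

We claim that $h$ restricts to the structure map on $R$. Modulo $\Fil^n$, the two maps are continuous. They agree on $T_2,\dots,T_d$, which become units, hence on $T_1$, and hence on $R^0$. Modulo $\Fil^1$, both are maps to $R_U$ that agree modulo $p$. Since $R$ is $p$-completely \'etale over $R^0$, they agree modulo $\Fil^1$, and then modulo every $\Fil^n$. This proves the claim. Conversely, $h$ is the only continuous $B$-algebra map with this property, because the property determines $h(\tau_j)$. So $h$ is independent of the $T_j^\flat$. Passing to the fiber product of two framed objects, we see that it is independent of $R$, and therefore functorial in $U$.

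(1) By \eqref{eq:crystal} we have $\calE_\Q(B)\otimes_BB'\cong\calE_\Q(B')\cong\calE_\Q(R)\otimes_RB'$, and the connection $1\otimes d$ on the left corresponds to the tensor product connection on the right. Base change along $h$, together with \eqref{eq:assoc}, gives a horizontal isomorphism on $X_{K,\proet}$
\[
\bL\otimes\OB_\dR\cong\calE(\bB_\dR)\otimes_{\bB_\dR}\OB_\dR\cong\bfE\otimes\OB_\dR.
\]
The direct image of $\OB_\dR$ on $X_{K,\et}$ is the structure sheaf \cite[Cor.~6.19]{Sch}, so $D_\dR(\bL)=\bfE$, and this has the same rank as $\bL$. By \cite[Thm.~3.9]{LZ}, the functor $D_\dR$ commutes with restriction to classical points, and a local system whose classical stalks are de Rham is de Rham with associated filtered connection $D_\dR(\bL)$. This gives (1).

(2) The map $h$ also gives a commutative diagram of complexes over $\Xbar$:
\[
\xymatrix{
\lambda\calE\ar[r]\ar[d]&\lambda\calL^\bullet\ar[d]&\nu^{-1}(\calE_X\otimes\omega^\bullet)\ar[l]\ar[d]\\
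\bL\otimes\bB_\dR\ar[r]&\bfE\otimes\OB_\dR\otimes\Omega^\bullet&\bfE\otimes\Omega^\bullet.\ar[l]
}
\]
The bottom row is \eqref{eq:scholze}. The top left arrow is a quasi-isomorphism, because $\calE$ and the $\calL^j$ are $\lambda$-acyclic. By \eqref{eq:lin} and the naturality of \eqref{eq:ev} for $\calE\to\calL^\bullet$, the top row represents \eqref{eq:ev} for $\calE$. Now take cohomology.
\end{proof}

\section{Proof of the \texorpdfstring{$C_\st$}{Cst}-conjecture}\label{sec:Cst}

We use the regularity of $B_\st$ in the following form \cite[\S\S~1.4, 5.1]{Fon}. For a $p$-adic representation $V$ of $G_K$, put $D_\st(V)\coloneqq(V\otimes_{\Q_p}B_\st)^{G_K}$. Then $\dim_{K_0}D_\st(V)\le\dim_{\Q_p}V$, and in the case of equality the natural map $D_\st(V)\otimes_{K_0}B_\st\to V\otimes_{\Q_p}B_\st$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$, and put $V\coloneqq H^i(\Xbar,\bL)[p^{-1}]$ and $D\coloneqq H^i(W)$. By \eqref{eq:assoc}, Proposition~\ref{prop:primitive}, and \eqref{eq:cdR}, the bottom row of \eqref{eq:per} is the inclusion $V\otimes B_\cris\subset V\otimes B_\dR$, and the Frobenius on its source is $1\otimes\phi$. Write
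\[
c_\dR\colon H^i_\dR(X_K,\bfE)\otimes_KB_\dR\xrightarrow{\ \cong\ }V\otimes_{\Q_p}B_\dR
\]
for the isomorphism \eqref{eq:cdR}.

\smallskip
\noindent\emph{Step 1: the map.}
Let $\tilde s\coloneqq\psi_*s\phi^{-1}\colon D\to H^i(S)$. This map is $K_0$-linear. By Example~\ref{eg:bases}(2), it satisfies
\[
\kappa_*\tilde s=\phi s\phi^{-1}=s,\qquad\phi\tilde s=\psi_*\kappa_*\tilde s=\psi_*s=\tilde s\phi.
\]
Hence $\beta\coloneqq\per_S\circ\tilde s\colon D\to V\otimes B_\cris$ commutes with $\phi$. Define
\[
\gamma\colon D\rightarrow V\otimes B_\st,\qquad\gamma(x)\coloneqq\sum_{n\ge0}\frac{(-\ell)^n}{n!}\,\beta(N^nx).
\]
We have $\gamma\phi=\phi\gamma$, because $N^n\phi=p^n\phi N^n$ and $\phi(\ell)=p\ell$. We have $\gamma N=N\gamma$, because $N=-d/d\ell$ on $B_\st$.

\smallskip
\noindent\emph{Step 2: comparison with $c_\dR$.}
By \eqref{eq:per}, we have $\beta=\per_P\circ\sigma_*s$ in $V\otimes B_\dR$. We now use, in order, the $P$-linearity of $\per_P$, Proposition~\ref{prop:taylor}, the diagram \eqref{eq:per}, and Proposition~\ref{prop:dR}(2):
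\begin{equation}\label{eq:key}
\begin{split}
\gamma(x)&=\per_P\Bigl(\sum_{n\ge0}\frac{(-\ell)^n}{n!}\,\sigma_*s(N^nx)\Bigr)=\per_P(\iota_*\rho_\pi(x))\\
&=\per_{\calO_K}(\rho_\pi(x))=c_\dR(\rho_\pi(x)).
\end{split}
\end{equation}

\smallskip
\noindent\emph{Step 3: the dimension count.}
The isomorphism $c_\dR$ is $G_K$-equivariant, and $B_\st\subset B_\dR$. So \eqref{eq:key} shows that $\gamma$ injects $D$ into $D_\st(V)$. Therefore
\[
\dim_{\Q_p}V=\dim_KH^i_\dR(X_K,\bfE)=\dim_{K_0}D\le\dim_{K_0}D_\st(V)\le\dim_{\Q_p}V.
\]
It follows that $\gamma$ identifies $D$ with $D_\st(V)$ and extends to an isomorphism $D\otimes B_\st\cong V\otimes B_\st$. Let $\alpha^i$ be its inverse. It commutes with $G_K$, $\phi$, and $N$, and $\rho_\pi\circ\alpha^i=c_\dR^{-1}$ after base change to $B_\dR$ by \eqref{eq:key}. The last property determines $\alpha^i$.

\smallskip
\noindent\emph{Step 4: complexes.}
Let $B$ be a ring, and let $M\in D(B)$ be a finite direct sum of shifts of free modules. Then for every $M'\in D(B)$ we have
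\begin{equation}\label{eq:formal}
\Hom_{D(B)}(M,M')=\prod_i\Hom_B(H^i(M),H^i(M')).
\end{equation}
The complex $M=R\Gamma(X_{C,\et},\bL)\otimes^L_{\Z_p}B_\st$ is the base change of a bounded complex over the field $\Q_p$. It therefore has this form over $B_\st$, and also over $B_\cris$. By \eqref{eq:formal}, the $\alpha^i$ come from a unique morphism $\alpha_\st$ in $D(B_\st)$, and $\alpha_\st$ is an isomorphism.

Each compatibility in the theorem is an equality of two morphisms with source $M$. For $\phi$, for $g\in G_K$, and for the comparison over $B_\dR$, these morphisms are $B_\st$-linear after restriction of scalars on the target. For $N$ they are $B_\cris$-linear. The equalities hold on cohomology by Step~3, so they hold in the derived category by \eqref{eq:formal}.
\end{proof}

\begin{rem}
By Remark~\ref{rem:same} and the uniqueness in Theorem~\ref{thm:main}, our $\alpha_\st$ equals the isomorphism of \cite[\S~7.2]{DMS} as a morphism in $D(B_\st)$.
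\end{rem}

\end{document}
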